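# Real zeros for the vertex number of a random polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gusakova and Thäle proved that the generating polynomial of the vertex number of a random convex chain has only real zeros. The chain models a single corner of a random polygon. We treat the random polygon itself. For the convex hull of $n$ uniform points in a triangle, all zeros are real, for every $n$. For an arbitrary convex polygon as container, we find the asymptotics of the polynomial on every bounded subset of $\mathbb C$ and show that the zeros in such a set are eventually real. The restriction to bounded sets cannot be dropped: for some quadrilaterals, a positive proportion of the zeros is non-real.

## 1. Introduction and results

Let $N_n$ be the number of vertices of the convex hull of $n\ge3$ independent uniform points in a planar convex body $K$, and put
$$P_n^K(z)=\mathbb E\,z^{N_n}.$$
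A *random convex chain* is the convex hull of $m$ uniform points in a triangle together with two vertices of that triangle. Let $G_m(z)$ be the generating polynomial of the number of sample points that are vertices of the chain, with $G_0=1$.

### Previous results

*Chains.* Buchta [3, 5] determined the coefficients of $G_m$. Gusakova and Thäle [9] proved that $G_m$ has $m$ distinct real zeros, so that its coefficients form a Pólya frequency (PF) sequence. Besau and Thäle [2] and, independently, Gusakova and Muranova [7] expressed $\sum_m G_mu^m$ as a hypergeometric function. From this, [2] derives asymptotics of $G_m$, of cumulants and of point probabilities, and a large deviation principle, all for chains.

*Polygons.* Buchta [4] gave the law of $N_n$ for triangles and parallelograms. For general polygons, Rényi and Sulanke [11] found the asymptotic mean, and Groeneboom [10] found the asymptotic variance and a central limit theorem. Gusakova, Reitzner and Thäle [8] proved a Berry–Esseen bound of order $(\log n)^{-1/2}$ and expanded the mean and variance with error $O(n^{-1/4}\log^4n)$. They remark in passing that the link with orthogonal polynomials does not persist for polygons other than a triangle.

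To my knowledge, real-rootedness of all the $P_n^K$ has been neither proved nor disproved for any $K$.

### New results

**Theorem 1.** Let $S$ be a set of $r\in\{0,1,2\}$ vertices of a triangle $T$, and take $n\ge 3-r$ independent uniform points in $T$. Let $P_{n,r}$ be the generating polynomial of the number of sample points that are vertices of the convex hull of $S$ and the sample.

Then $P_{n,r}(z)/z^{3-r}$ is a polynomial of degree $n-3+r$ whose zeros are simple and lie in $(-\infty,-\frac18)$. The zeros for $n$ and $n+1$ strictly interlace.

The case $r=2$ contains the theorem of [9]. The main new case is $r=0$, where $P_{n,0}=P_n^T$. Thus, in a triangle, the law of $N_n$ is a PF sequence, and $N_n-3$ is distributed as a sum of $n-3$ independent Bernoulli variables.

Throughout, $\nu$ denotes a square root of $2z+\frac14$.

**Theorem 2.** Let $K$ be a convex $\ell$-gon of area $1$. Let $A_1,\dots,A_\ell$ be the areas of the triangles spanned by three consecutive vertices, and put $\Lambda=\sum_i\log(nA_i)$. Fix $R>0$.

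(a) Uniformly for $|z|\le R$,
$$P_n^K(z)=\frac{e^{(\nu-3/2)\Lambda}}{\Gamma(\nu-\frac12)^\ell}+\frac{e^{(-\nu-3/2)\Lambda}}{\Gamma(-\nu-\frac12)^\ell}+O\big(n^{-1/2}e^{(|\Re\nu|-3/2)\Lambda}\big).$$

(b) For all sufficiently large $n$, every zero of $P_n^K$ with $|z|\le R$ is real.

**Corollary 3.** In this setting put $\lambda(u)=\sqrt{2e^u+1/4}-3/2$.

(i) For each $j\ge1$, the $j$-th cumulant of $N_n$ equals
$$\frac{d^j}{du^j}\Big[\Lambda\lambda(u)-\ell\log\Gamma(1+\lambda(u))\Big]_{u=0}+O(n^{-1/2}).$$

(ii) Uniformly for integers $k$ with $k/\Lambda$ in a compact subset of $(0,\infty)$, and with $u\in\mathbb R$ defined by $\lambda'(u)=k/\Lambda$,
$$\mathbb P(N_n=k)=\frac{e^{\Lambda\lambda(u)-ku}}{\Gamma(1+\lambda(u))^\ell\sqrt{2\pi\Lambda\lambda''(u)}}\Big(1+O\Big(\frac1{\log n}\Big)\Big).$$

For $j=1,2$, part (i) gives the expansions of [8] with a smaller error. Part (ii) gives sharp large deviations for the whole polygon.

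**Theorem 4.** Let $T$ be a triangle, and let $\Delta$ be its image under the homothety of ratio $10^{-3}$ centred at a vertex. Let $K\ne T$ be a convex body with $T\setminus\Delta\subset K\subset T$. For every $\theta\in(0,\pi)$ there is $c>0$ such that, for all large $n$, the polynomial $P_n^K$ has at least $cn$ zeros, counted with multiplicity, with $0<|\arg z|<\theta$.

Such bodies $K$ include $\ell$-gons for every $\ell\ge4$. Hence $\ell=3$ is the only value for which all $\ell$-gons give real-rooted polynomials. I do not settle whether parallelograms or ellipses do.

Below, $C$ and $c$ are positive constants that may change from line to line. We write $(x)_k=x(x+1)\cdots(x+k-1)$, and $1/\Gamma$ is zero at the poles of $\Gamma$.

## 2. An exact formula

Put
$$\psi_b=(\tfrac12+\nu)_b(\tfrac12-\nu)_b=\prod_{j=0}^{b-1}\big(j(j+1)-2z\big),\qquad g_k=(-1)^k\frac{(\frac32+\nu)_k(\frac32-\nu)_k}{k!\,(k+1)!}.$$
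Then
$$G_m=\sum_{k}\binom mk g_k,\qquad 2z\,g_k=\frac{(-1)^{k+1}\psi_{k+1}}{k!\,(k+1)!}.\tag{1}$$

The second identity is immediate. The first is a form of the hypergeometric formula of [2, 7], and we recall its proof. Buchta's recursion (see [9, proof of Theorem 1]) states that
$$m(m+1)G_m=2z\sum_{j<m}(m-j)G_j.$$
So $y=\sum G_mu^{m+1}$ satisfies $u(1-u)^2y''=2zy$. In the variable $x=u/(1-u)$ this reads $x(1+x)y_{xx}+2xy_x=2zy$. Comparing coefficients gives $y=\sum g_kx^{k+1}$, and expanding in $u$ gives (1).

In particular, the entire function $F(t)=\sum g_kt^k/k!$ satisfies
$$e^tF(t)=\sum_m G_m\,t^m/m!.\tag{2}$$

We now decompose the random polygon into chains, as in [4, 8], keeping track of all degenerate configurations.

Let $K$ be a convex $\ell$-gon of area $1$. Indices are taken modulo $\ell$, and corner $i$, with angle $\theta_i$, lies between sides $i$ and $i+1$. For $h\in[0,\infty)^\ell$, let $K_h$ be obtained by moving each side $i$ inwards by the distance $h_i$. Let $H$ be the set of $h$ for which $K_h$ still has $\ell$ sides. For $h\in H$, let $L_i$ be the side lengths and $V$ the area of $K_h$, and put
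$$a_i=\tfrac12L_iL_{i+1}\sin\theta_i,\qquad p_i=a_i/V.$$

Define
$$D_p(t)=\sum_J\int\prod_{i\notin J}2ztp_i\,F\big(tp_i(1-u_i)u_{i+1}\big)\,du.\tag{3}$$
Here $J$ runs over the sets of pairwise non-adjacent corners. For $i\in J$ we set $u_i=1$ and $u_{i+1}=0$. The remaining $u_i$ are integrated over $[0,1]$.

**Lemma 5.** Let $\mathbf h_i$ be the distance of the sample from the line of side $i$. For Borel sets $B\subset H$,
$$\mathbb E[z^{N_n};\mathbf h\in B]=\int_BV^n\prod_i\frac{L_i}{2a_i}\cdot n!\,[t^n]\big(e^tD_p(t)\big)\,dh.\tag{4}$$
Moreover,
$$D_p(t)=\sum_{b\in\mathbb N_0^\ell}\ \prod_{i=1}^\ell\frac{(-tp_i)^{b_i}\,\psi_{b_i}}{b_i!\,\Gamma(b_{i-1}+b_i)}.\tag{5}$$

*Proof.* Almost surely on $\{\mathbf h\in H\}$, side $i$ of $K_{\mathbf h}$ contains exactly one sample point $Z_i$. Let $u_i\in[0,1]$ be its relative position, measured from corner $i-1$. Put $J=\{i:Z_i=Z_{i+1}\}$. For $i\in J$ the point $Z_i$ is corner $i$, so no two elements of $J$ are adjacent.

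There are $j=\ell-|J|$ distinct contact points, and their labels can be chosen in $n!/(n-j)!$ ways. A contact point inside side $i$ has area element $L_i\,du_i\,dh_i$. A contact point at corner $i$ has area element
$$\frac{dh_i\,dh_{i+1}}{\sin\theta_i}=\frac{L_iL_{i+1}}{2a_i}\,dh_i\,dh_{i+1}.$$
Together these give $\prod_i\frac{L_i}{2a_i}\prod_{i\notin J}2a_i\;du\,dh$.

The other $n-j$ points must lie in $K_h$. For $i\notin J$, the triangle spanned by $Z_i$, corner $i$ and $Z_{i+1}$ occupies the fraction $p_i(1-u_i)u_{i+1}$ of $K_h$. These triangles have disjoint interiors, so
$$\sum_{i\notin J}p_i(1-u_i)u_{i+1}\le1.\tag{6}$$
The vertices of the hull are the contact points and the vertices of the chains in these triangles. By (2) and the multinomial law, integrating $z^{N_n}$ over the other points gives
$$z^jV^{n-j}(n-j)!\,[t^{n-j}]\ e^t\prod_{i\notin J}F\big(tp_i(1-u_i)u_{i+1}\big).$$
Multiplying these factors and summing over $J$ proves (4).

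By (1),
$$2zxF(xv)=\sum_{b\ge1}\frac{(-x)^b\psi_b}{b!}\,\frac{v^{b-1}}{\Gamma(b)^2}.$$
Insert this into (3), and put $b_i=0$ for $i\in J$. If $b_{i-1},b_i\ge1$, then side $i$ contributes
$$\int_0^1\frac{u^{b_{i-1}-1}(1-u)^{b_i-1}}{\Gamma(b_{i-1})\Gamma(b_i)}\,du=\frac1{\Gamma(b_{i-1}+b_i)}.$$
If one of the two indices is zero, evaluation at the prescribed endpoint gives the same value. Terms of (5) with two adjacent zero indices vanish. This proves (5). ∎

## 3. Proof of Theorem 1

Put $d=n-3+r$. The hull has at least three vertices almost surely, so $P_{n,r}/z^{3-r}$ is a nonzero polynomial of degree at most $d$. Substitute
$$z=-\tfrac18-\tfrac12\tau^2,\qquad \nu=i\tau,\qquad\tau>0.$$
For the first assertion it suffices to find $d$ sign changes of $P_{n,r}$ as a function of $\tau$.

We use the de Branges–Wilson integral [13]. For positive $c_1,\dots,c_4$,
$$\frac1{2\pi}\int_0^\infty\left|\frac{\prod_{j=1}^4\Gamma(c_j+i\tau)}{\Gamma(2i\tau)}\right|^2d\tau=\frac{\prod_{j<k}\Gamma(c_j+c_k)}{\Gamma(c_1+c_2+c_3+c_4)}.$$
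By dominated convergence it also holds when $c_4=0$. Its standard limiting case with three parameters has the value $\Gamma(c_1+c_2)\Gamma(c_1+c_3)\Gamma(c_2+c_3)$.

For $\sigma\ge\frac12$ put
$$w_\sigma(\tau)=\frac1{2\pi}\left|\frac{\Gamma(\frac12+i\tau)^3\,\Gamma(\sigma-\frac12+i\tau)}{\Gamma(2i\tau)}\right|^2.$$
Since $\psi_b=|\Gamma(b+\frac12+i\tau)/\Gamma(\frac12+i\tau)|^2$, we get, with $m=b_1+b_2+b_3$,
$$\int_0^\infty\psi_{b_1}\psi_{b_2}\psi_{b_3}w_\sigma\,d\tau=\frac{\prod_{i=1}^3(b_{i-1}+b_i)!\;\Gamma(b_i+\sigma)}{\Gamma(m+\sigma+1)}.\tag{7}$$

### The case $r=0$

Let $T$ have area $1$. Almost surely $\mathbf h\in H$. Let $x_i$ be $h_i$ divided by the corresponding height of $T$. Then $T_h$ is homothetic to $T$ with ratio $\rho=1-x_1-x_2-x_3$. Hence $a_i=V=\rho^2$, $p_i=1$ and $\frac12L_i\,dh_i=\rho\,dx_i$. Since $\int\rho^{2n-3}dx=(2n-3)!/(2n)!$, Lemma 5 gives
$$P_{n,0}=\frac{(2n-3)!}{(2n)!}\sum_{m=0}^n(-1)^m\binom nm S_m,\qquad S_m=m!\sum_{b_1+b_2+b_3=m}\ \prod_{i=1}^3\frac{\psi_{b_i}}{b_i!\,\Gamma(b_{i-1}+b_i)}.\tag{8}$$
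For example, $P_{4,0}=(z^3+2z^4)/3$ and $P_{5,0}=(5z^3+20z^4+11z^5)/36$.

The key point is that any two corners of a triangle are adjacent. The factorials in (7) therefore cancel the gamma factors in (8):
$$\int_0^\infty S_mw_\sigma\,d\tau=\frac{\Gamma(\sigma)^3\,m!}{\Gamma(m+\sigma+1)}\sum_{b_1+b_2+b_3=m}(b_1+b_2)(b_2+b_3)(b_3+b_1)\prod_i\frac{(\sigma)_{b_i}}{b_i!}.$$
Expand the cubic factor in products $\prod_i\binom{b_i}{k_i}$ with $k=k_1+k_2+k_3\le3$. Vandermonde's convolution gives
$$\sum_{b_1+b_2+b_3=m}\ \prod_i\binom{b_i}{k_i}\frac{(\sigma)_{b_i}}{b_i!}=\frac{\Gamma(m+3\sigma)}{\Gamma(k+3\sigma)\,\Gamma(m-k+1)}\prod_i\frac{(\sigma)_{k_i}}{k_i!}.$$
Hence, for all $m\ge0$,
$$\int_0^\infty S_mw_\sigma\,d\tau=q_\sigma(m)\,\frac{\Gamma(m+3\sigma)}{\Gamma(m+\sigma+1)},$$
where $q_\sigma$ is a polynomial of degree at most $3$.

If $\sigma=(j+1)/2$ with $j\in\mathbb N_0$, the right side is a polynomial in $m$ of degree at most $j+3$. The $n$-th difference in (8) annihilates it when $j+3<n$. Thus
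$$\int_0^\infty P_{n,0}\,w_{(j+1)/2}\,d\tau=0\qquad(0\le j<d).$$

The formulas $|\Gamma(\frac12+i\tau)|^2=\pi/\cosh\pi\tau$ and $|\Gamma(i\tau)|^2=\pi/(\tau\sinh\pi\tau)$ show that
$$w_{(j+1)/2}(\tau)=\pi^2\,\frac{f_j(\tau)e^{\pi\tau}+f_j(-\tau)e^{-\pi\tau}}{\cosh^3\pi\tau},$$
where $f_j$ is a monic polynomial of degree $j$ with the parity of $j$. We obtain the multiple orthogonality relations
$$\int_0^\infty P_{n,0}\big(-\tfrac18-\tfrac12\tau^2\big)\,\frac{f(\tau)e^{\pi\tau}+f(-\tau)e^{-\pi\tau}}{\cosh^3\pi\tau}\,d\tau=0\qquad(\deg f<d).\tag{9}$$

We finish with the classical Chebyshev-system argument. Suppose $P_{n,0}$ changes sign at exactly $k<d$ points $\tau_1,\dots,\tau_k>0$. Choose a real polynomial $f\ne0$ of degree at most $k$ such that
$$\phi(\tau)=f(\tau)e^{\pi\tau}+f(-\tau)e^{-\pi\tau}$$
vanishes at these points.

The $(k+1)$-st derivative of $e^{\pi\tau}\phi$ is $e^{2\pi\tau}$ times a nonzero polynomial of degree at most $k$. By Rolle's theorem, $\phi$ has at most $2k+1$ real zeros, counted with multiplicity. As $\phi$ is even, its positive zeros are exactly the $\tau_i$, and they are simple. So $P_{n,0}\phi$ does not change sign on $(0,\infty)$, which contradicts (9).

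### The case $r=1$

Let $Z$ be the sample point closest to the side opposite the vertex in $S$. The parallel to that side through $Z$ cuts off a triangle. The other points are uniform in this triangle, and $Z$ is uniform on its base. The segment from the vertex to $Z$ splits it into two chain triangles, and the number of points in the first is uniform on $\{0,\dots,n-1\}$. So $P_{n,1}=\frac zn\sum_jG_jG_{n-1-j}$, and (1) gives
$$4nzP_{n,1}=\sum_{m=1}^{n+1}(-1)^m\binom n{m-1}\sum_{\substack{b_1+b_2=m\\ b_1,b_2\ge1}}\ \prod_{i=1}^2\frac{\psi_{b_i}}{b_i!\,(b_i-1)!}.$$
By (7) with $b_3=0$ and Vandermonde's convolution, the integral of the inner sum against $w_\sigma$ is a constant times
$$m(m-1)\,\frac{\Gamma(m+2\sigma)}{\Gamma(m+\sigma+1)}.$$
For integers $\sigma\ge1$ this is a polynomial in $m$ of degree $\sigma+1$. Hence $\int zP_{n,1}w_\sigma\,d\tau=0$ for $\sigma=1,\dots,d$.

Now $w_\sigma/w_1$ is a polynomial of degree $\sigma-1$ in $\tau^2$. So $P_{n,1}$ is orthogonal, for the positive weight $-zw_1$, to all polynomials in $\tau^2$ of degree less than $d$. It therefore has at least $d$ sign changes.

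### The case $r=2$

Use the weight $w_\sigma/|\Gamma(\frac12+i\tau)|^2$ and the three-parameter integral. The integral of $2zg_k$ is then $(-1)^{k+1}\Gamma(\sigma)\Gamma(k+\sigma+1)/k!$. By (1), the integral of $zG_n$ vanishes for $\sigma=1,\dots,n-1=d$. We conclude as for $r=1$.

### Interlacing

Put $Q_n=P_{n,r}/z^{3-r}$. Every real combination of $P_{n,r}$ and $P_{n+1,r}$ satisfies the $d$ orthogonality relations of $P_{n,r}$. So every nontrivial real combination of $Q_n$ and $Q_{n+1}$ has at least $d$ sign changes. Its degree is at most $d+1$, so it has no multiple real zero. The Wronskian of $Q_n$ and $Q_{n+1}$ therefore has no real zero, which gives strict interlacing. ∎

## 4. Proof of Theorem 2(a)

**Lemma 6.** Put
$$M(\nu)=\prod_{i=1}^\ell\frac{2(tp_i)^{\nu-1/2}}{\Gamma(\nu-\frac12)}.$$
Uniformly for bounded $\nu$, for $p$ in a compact subset of $(0,\infty)^\ell$, and for $|t|\ge1$ with $|\arg t|\le\pi/4$,
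$$D_p(t)=M(\nu)+M(-\nu)+O\big(|t|^{\ell(|\Re\nu|-1/2)-1/2}\big).$$

*Proof.* By symmetry we may assume $\Re\nu\ge0$. Put $\eta=1/(10\ell)$, and assume first that $\nu$ has distance at least $\eta$ from $\{0,\frac12,\frac32,\frac52,\dots\}$. Set
$$\Phi(b)=\Gamma(-b)\,\frac{\Gamma(b+\frac12+\nu)\Gamma(b+\frac12-\nu)}{\Gamma(\frac12+\nu)\Gamma(\frac12-\nu)}.$$
Let $\mathcal L$ be an upward contour, vertical outside a bounded set, with the poles $0,1,2,\dots$ on its right and the poles $\pm\nu-\frac12-k$, $k\in\mathbb N_0$, on its left. The Barnes integral for ${}_2F_2$ [14, §16.5] states that, for $|\arg x|<\pi/2$ and $\beta,\beta'\in\mathbb C$,
$$\frac1{2\pi i}\int_{\mathcal L}\frac{\Phi(b)x^b\,db}{\Gamma(b+\beta)\Gamma(b+\beta')}=\sum_{k\ge0}\frac{\psi_k(-x)^k}{k!\,\Gamma(k+\beta)\Gamma(k+\beta')}.$$
Applying it to each index of (5) in turn gives
$$D_p(t)=\frac1{(2\pi i)^\ell}\int_{\mathcal L^\ell}\prod_{j=1}^\ell\frac{\Phi(b_j)(tp_j)^{b_j}}{\Gamma(b_{j-1}+b_j)}\,db.\tag{10}$$

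To justify the interchanges, put $\omega(b)=(1+|b|)^Ce^{\pi|\Im b|/2}$ for a variable on a contour, and $\omega(b)=C^{b+1}/b!$ for a summation index. Stirling's formula and the functional equation of $\Gamma$ give $|1/\Gamma(b+b')|\le C\omega(b)\omega(b')$. On a contour,
$$|\Phi(b)(tp_j)^b|\le C(1+|b|)^Ce^{-5\pi|\Im b|/4}|t|^{\Re b},$$
while $|\psi_k|/k!\le C^{k+1}k!$. Each variable receives the factor $\omega^2$, so all mixed sums and integrals converge absolutely.

Since $1/\Gamma$ is entire, the contours in (10) can be moved independently. The residue of $\Phi$ at $\nu-\frac12$ is $\Gamma(2\nu)/\Gamma(\nu+\frac12)$, and
$$\frac{\Gamma(2\nu)}{\Gamma(\nu+\frac12)\,\Gamma(2\nu-1)}=\frac2{\Gamma(\nu-\frac12)}.$$
So taking this residue in every variable gives $M(\nu)$.

*Case $\Re\nu\ge0.3$.* All left poles other than $\nu-\frac12$ have real part at most $\Re\nu-1.1$. Deform $\mathcal L$ into a contour contained in $\{\Re b\le\Re\nu-1\}$, crossing only the pole $\nu-\frac12$. The new contour is bent, where needed, to keep $0,1,2,\dots$ on its right. Each term in which at least one integral remains is $O(|t|^{\ell(\Re\nu-1/2)-1/2})$. The term $M(-\nu)$ satisfies the same bound.

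*Case $0\le\Re\nu\le0.3$.* Move $\mathcal L$ to the line $\Re b=-1.1$, crossing only the two simple poles $\pm\nu-\frac12$. Consider a term in which residues are taken in all variables and both signs occur. Some two neighbouring variables have opposite signs, and they contribute the factor $1/\Gamma(-1)=0$. So the pure residue terms sum to $M(\nu)+M(-\nu)$. The other terms are
$$O\big(|t|^{\ell(\Re\nu-1/2)-0.6}\big).\tag{11}$$

In both cases the contours can be chosen locally independent of $\nu$, so the bounds are uniform by compactness.

It remains to fill in the excluded discs. The error $D_p(t)-M(\nu)-M(-\nu)$ is an even entire function of $\nu$. On a disc of radius $\eta$ around a positive half-integer, apply the maximum principle to the error times $t^{-\ell\nu}$. On the circle $|\nu|=\eta$, the bound (11) is $O(|t|^{-\ell/2-1/2})$, and the maximum principle extends this to the disc. ∎

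We also need a crude bound. By Valtr [12], the probability that $k\ge3$ uniform points in a triangle are in convex position is
$$v_k=\frac{2^k(3k-3)!}{(k-1)!^3(2k)!}=\frac{(27/2)^k\,k^{O(1)}}{k!^2}.\tag{12}$$
Enclosing a convex body $K$ in a triangle shows that the corresponding probability for $K$ is at most $C^k/k!^2$. A union bound over the possible vertex sets gives
$$P_n^K(x)\le\sum_k\binom nk\frac{(Cx)^k}{k!^2}\le\exp\big(C(nx)^{1/3}\big)\qquad(x>0).\tag{13}$$

*Proof of Theorem 2(a).* Fix a small $\varepsilon>0$ with $B=[0,\varepsilon]^\ell\subset H$. We have $\mathbb P(\mathbf h\notin B)\le\ell e^{-cn}$. By Cauchy–Schwarz and (13), this event contributes an exponentially small amount to $P_n^K(z)$. It remains to evaluate (4).

We use the standard method of analytic de-Poissonization. Cauchy's formula gives
$$n!\,[t^n]\big(e^tD_p(t)\big)=\int_{-\pi}^\pi\kappa_n(\theta)D_p(ne^{i\theta})\,d\theta,\qquad\kappa_n(\theta)=\frac{n!}{2\pi n^n}\exp(ne^{i\theta}-in\theta).$$
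Here $\int\kappa_n=1$ and $|\kappa_n(\theta)|\le C\sqrt n\,e^{-n(1-\cos\theta)}$.

The function $\sum g_kx^k={}_2F_1(\frac32+\nu,\frac32-\nu;2;-x)$ continues analytically to $\mathbb C\setminus(-\infty,-1]$. Hence
$$F(t)=\frac1{2\pi i}\oint e^{tw}\,{}_2F_1\big(\tfrac32+\nu,\tfrac32-\nu;2;-1/w\big)\,\frac{dw}w$$
along any simple loop around $[-1,0]$. A loop close to this segment gives $|F(t)|\le C\exp((-\Re t)_++|t|/10)$. By (3) and (6), for $h\in B$,
$$|D_p(t)|\le C(1+|t|)^\ell\exp\big((-\Re t)_++|t|/10\big).$$
The range $|\theta|\ge\pi/4$ therefore contributes an exponentially small amount.

For $|\theta|\le\pi/4$ we use Lemma 6, together with $(ne^{i\theta})^\alpha=n^\alpha(1+O(|\theta|))$ for bounded $\alpha$. Since $\int|\kappa_n|=O(1)$ and $\int|\theta\kappa_n|=O(n^{-1/2})$, we get, uniformly for $h\in B$,
$$n!\,[t^n]\big(e^tD_p(t)\big)=\sum_\pm\prod_i\frac{2(np_i)^{\pm\nu-1/2}}{\Gamma(\pm\nu-\frac12)}+O\big(n^{\ell(|\Re\nu|-1/2)-1/2}\big).$$

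Finally, $V=1-\sum_iL_i(0)h_i+O(|h|^2)$, and $V\le e^{-c|h|}$ on $B$. So the measure $V^n\prod_iL_i\,dh$ on $B$ has mass $n^{-\ell}(1+O(1/n))$, and the integral of $|h|$ against it is $O(n^{-\ell-1})$. The functions $a_i$ and $p_i$ are smooth and positive on $B$, and both equal $A_i$ at $h=0$. Substitution into (4) proves (a). ∎

## 5. Proofs of Theorem 2(b) and Corollary 3

### Zeros near the origin

Let $\alpha_k$ be the largest area of a convex polygon in $K$ with at most $k$ vertices. Then $\alpha_3<\dots<\alpha_\ell=\alpha_{\ell+1}=1$. For $3\le k\le\ell$,
$$\mathbb P(N_n=k)=\alpha_k^n\,e^{o(n)}.\tag{14}$$
The upper bound is $\binom nk\alpha_k^{n-k}$. For the lower bound, put $k$ points close to the vertices of a maximal $k$-gon and all other points in a slightly shrunken copy of it.

Dowker's theorem [6] states that $\alpha_{k-1}+\alpha_{k+1}\le2\alpha_k$ for $k\ge4$. Hence the numbers $d_k=\log(\alpha_{k+1}/\alpha_k)$ strictly decrease for $3\le k\le\ell$. Choose
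$$c_3>d_3>c_4>d_4>\dots>c_\ell>d_\ell=0.$$
Then $j=k$ is the unique maximizer of $\log\alpha_j-jc_k$ over $3\le j\le\ell+1$.

At $z=-e^{-c_kn}$, the terms of $P_n^K$ of degree above $\ell$ have total modulus at most $|z|^{\ell+1}$. By (14), the term of degree $k$ dominates all the others, so $P_n^K(-e^{-c_kn})$ has sign $(-1)^k$ for large $n$. This gives $\ell-3$ negative zeros tending to $0$. Together with the triple zero at $0$, we have $\ell$ real zeros tending to $0$.

### Proof of Theorem 2(b)

Suppose that, along a subsequence, $P_n^K$ has a non-real zero $z_n$ with $|z_n|\le R$. Choose the corresponding $\nu_n$ with $\Re\nu_n>0$. Passing to a further subsequence, assume $\nu_n\to\nu_*$.

*Suppose $\Re\nu_*>0$.* By (a),
$$e^{-(\nu-3/2)\Lambda}P_n^K\to\Gamma(\nu-\tfrac12)^{-\ell}$$
locally uniformly on $\Re\nu>0$. The only zero of the limit there is $\nu=\frac12$, that is, $z=0$, and it has multiplicity $\ell$. By Hurwitz's theorem, $z_n\to0$, and a small fixed disc around $0$ eventually contains exactly $\ell$ zeros. We have just shown that these are real, a contradiction.

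*Suppose $\Re\nu_*=0$.* Write $\nu_n=i\tau_n+w_n/\Lambda$ with $\tau_n$ real and $w_n>0$. Applying (a) at the zero $z_n$ gives
$$|\Gamma(\nu_n-\tfrac12)|^{-\ell}=e^{-2w_n}|\Gamma(-\nu_n-\tfrac12)|^{-\ell}+o(1).$$
The two gamma factors have the same finite nonzero limit, so $w_n\to0$.

Now put $\nu=i\tau_n+w/\Lambda$ and regard $e^{3\Lambda/2}P_n^K$ as an entire function of $w$. Along a subsequence, $e^{i\tau_n\Lambda}\Gamma(i\tau_n-\frac12)^{-\ell}$ converges to some $\xi\ne0$. By (a), our functions converge locally uniformly to $\xi e^w+\bar\xi e^{-w}$, whose zeros are all simple. But they vanish at the two distinct points $\pm w_n\to0$, which correspond to $z_n$ and $\bar z_n$. This contradicts Hurwitz's theorem. ∎

### Proof of Corollary 3

In a complex neighbourhood of $u=0$, part (a) gives
$$\log P_n^K(e^u)=\Lambda\lambda(u)-\ell\log\Gamma(1+\lambda(u))+O(n^{-1/2}).$$
Cauchy's estimates give (i).

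For real $u$ we have $\lambda(u)>-1$ and $\lambda''(u)>0$, and $\lambda'$ maps $\mathbb R$ onto $(0,\infty)$. Moreover, locally uniformly in $u$ and for $|\theta|\le\pi$,
$$\Re\lambda(u+i\theta)\le|2e^{u+i\theta}+\tfrac14|^{1/2}-\tfrac32\le\lambda(u)-c\theta^2.$$
Cauchy's formula on $|z|=e^u$ and part (a) give
$$\mathbb P(N_n=k)=\frac1{2\pi}\int_{-\pi}^\pi\frac{e^{\Lambda\lambda(u+i\theta)-k(u+i\theta)}}{\Gamma(1+\lambda(u+i\theta))^\ell}\,d\theta+O\big(n^{-1/2}e^{\Lambda\lambda(u)-ku}\big).$$
When $\lambda'(u)=k/\Lambda$, the point $\theta=0$ is a nondegenerate saddle, and it is dominant by the inequality above. Laplace's method gives (ii). ∎

## 6. Proof of Theorem 4

We follow the principle of Yang and Lee [15] that a phase transition forces zeros towards the positive axis. When configurations in $T$ are weighted by $z^{N_n}$ with $z\ge n^2$, the sample avoids $\Delta$ with high probability. When $z$ is a small multiple of $n^2$, it does not.

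Assume that $T$ has area $1$, that $\Delta$ is at the top, and that the opposite side is horizontal.

**Step 1.** *The probability that $k\ge3$ uniform points in $T$ are in convex position and at least one lies in $\Delta$ is at most $C\,12^k/k!^2$.*

The estimate is in the spirit of Bárány's work [1] on Sylvester's problem. Consider the highest sample point and the points closest to the three sides of $T$. Their labels can be chosen in at most $k^4$ ways. Fix the labels and the positions, with the highest point in $\Delta$. Let $m\ge k-4$ be the number of remaining points.

The four corresponding supporting lines bound a trapezoid in $T$. Removing the hull of the chosen points leaves four corner triangles, possibly degenerate, with areas $q_1,\dots,q_4$. The two lower triangles have horizontal bases whose total length is at most that of the base of $T$, so their areas sum to at most $1$. The two upper triangles have their horizontal bases in $\Delta$, so each has area at most $10^{-3}$. Thus
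$$\sum_i q_i^{1/3}\le2^{2/3}+0.2.$$

For convex position, all remaining points must lie in these triangles and be vertices of the respective chains. By (1), the leading coefficient of $G_j$ is $2^j/(j!(j+1)!)\le2^j/j!^2$. The conditional probability is therefore at most
$$\sum_{m_1+\dots+m_4=m}m!\prod_i\frac{(2q_i)^{m_i}}{m_i!^3}=\frac{2^m}{m!^2}\sum_{m_1+\dots+m_4=m}\Big(m!\prod_i\frac{q_i^{m_i/3}}{m_i!}\Big)^3\le\frac{2^m\big(\sum_iq_i^{1/3}\big)^{3m}}{m!^2}.$$
Since $2(2^{2/3}+0.2)^3<11.5$, the claim follows.

**Step 2.** Let $z\ge n^2$, and take $n$ uniform points in $T$. If the sample meets $\Delta$, then its highest point is a vertex lying in $\Delta$. By Step 1 and the inequality $n!/k!\le n^{n-k}$,
$$\mathbb E[z^{N_n};\text{ the sample meets }\Delta]\le C\sum_k\binom nk\frac{(12z)^k}{k!^2}\le C\,\frac{(12z+n^2)^n}{n!^2}\le C\,\frac{(13z)^n}{n!^2}.$$
By (12), this is exponentially smaller than $v_nz^n\le P_n^T(z)$. Also,
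$$|K|^nP_n^K(z)=\mathbb E[z^{N_n};\text{ the sample lies in }K],$$
where $|K|<1$ is the area of $K$. Since $K\supset T\setminus\Delta$, it follows that $|K|^nP_n^K(z)/P_n^T(z)\to1$.

For $\zeta>0$ put $U_n^K(\zeta)=\frac1n\log P_n^K(n^2\zeta)$, and define $U_n^T$ likewise. We have shown that
$$U_n^K(\zeta)-U_n^T(\zeta)\to-\log|K|>0\qquad(\zeta\ge1).\tag{15}$$
On the other hand, (13) gives
$$0\le U_n^K(\zeta),\ U_n^T(\zeta)\le C\zeta^{1/3}\qquad(\zeta\ge n^{-2}).\tag{16}$$

**Step 3.** Let $\Sigma=\{\zeta\ne0:|\arg\zeta|<\theta\}$. The polynomial $P_n^K$ has no positive zeros. So if the theorem fails, then $P_n^K$ has only $o(n)$ zeros in $\Sigma$ along some subsequence.

Write the zeros as $n^2\zeta_j$. For suitable constants $\gamma_n$,
$$U_n^K(\zeta)=\gamma_n+\frac1n\sum_j\log\frac{|\zeta-\zeta_j|}{1+|\zeta_j|}.$$
On each compact interval in $(0,\infty)$, the $L^1$ norm of a summand is bounded independently of $\zeta_j\in\mathbb C$. Hence $\gamma_n$ is bounded, by (16), and the zeros in $\Sigma$ contribute $o(1)$ in $L^1_{\rm loc}(0,\infty)$.

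The summands with $\zeta_j\notin\Sigma$ are harmonic on $\Sigma$ and uniformly bounded on its compact subsets. By compactness of bounded families of harmonic functions, a further subsequence of $U_n^K$ converges in $L^1_{\rm loc}(0,\infty)$ to a real-analytic function. The same argument applies to $U_n^T$, because $P_n^T$ has no zeros in $\Sigma$ by Theorem 1.

The difference of the two limits is real-analytic on $(0,\infty)$. By (15) it equals $-\log|K|>0$ on $(1,\infty)$, and hence on all of $(0,\infty)$. By (16) it is at most $C\zeta^{1/3}$. Letting $\zeta\to0$ gives a contradiction. ∎
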